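\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\begin{document}
\title{The refined GW/Kronecker correspondence by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reineke and Weist expressed a factorization in the tropical vertex, and
with it Gromov--Witten invariants of weighted projective planes, through
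Euler characteristics of framed and of unframed moduli spaces of bipartite
quivers. We derive both forms of their correspondence from one
inclusion--exclusion identity. Its proof counts framed representations with
marked stable subrepresentations in two ways, and needs only Euler
characteristics of projective spaces and the binomial theorem.
\end{abstract}

\section{Introduction}

The GW/Kronecker correspondence of \cite{GP,GPS,RePoisson} compares two
descriptions of the power series $f_{(a,b)}$ which arise when a product of
two automorphisms of a torus is reordered by slope. Gross, Pandharipande and
Siebert \cite{GPS} showed that $\log f_{(a,b)}$ is a generating series of
Gromov--Witten invariants. The main result of Reineke and Weist describes the
same series, with all its parameters, by representations of complete
bipartite quivers. It has two forms: a power of $f_{(a,b)}$ is the generating
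series of Euler characteristics of framed moduli spaces
\cite[Theorem 6.1]{RW}, and $f_{(a,b)}$ is obtained from the Euler
characteristics of stable moduli spaces by solving a system of functional
equations \cite[Theorem 7.1]{RW}.

The first form is deduced in \cite{RW} from the wall-crossing formula of
\cite{RePoisson}. That formula is proved by writing the Harder--Narasimhan
recursion in a Hall algebra over a finite field, mapping it to a quantum
torus, comparing point counts with Betti numbers, and passing to the limit
$q=1$. The later treatments by Mozgovoy \cite{Mo} and Bridgeland \cite{Br} are
more general, and again use a Hall algebra and an integration map. The second
form needs in addition \cite[Theorem 4.2]{ReFE}, which rests on the Luna
stratification, local quivers, cell decompositions of noncommutative Hilbert
schemes, and an interpolation argument.

In this paper both chains of arguments are replaced by one double count. When
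the stability parameter for framed representations crosses a wall, we compute
the Euler characteristic of the set of objects which are stable on both sides.
Starting from one side, we sieve out the objects having a stable
subrepresentation of the critical slope; starting from the other, we sieve out
those having such a quotient. One change of variables turns the equality of
the two answers into the wall-crossing formula, with the wall function already
given by the functional equations. No Harder--Narasimhan filtration, Hall
algebra, $q$-deformation or local analysis of moduli spaces occurs. The
correspondence itself is due to Reineke and Weist; our contribution is this
proof.

Several ideas are borrowed. Following framed moduli spaces through all walls is
the approach of \cite{Mo,Br}, and \cite{Br} identifies their generating series
with theta functions. The closest elementary argument is that of Nagao and
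Nakajima \cite[Section 3.4]{NN}, who compare the two sides of a wall by means
of extension spaces when the wall carries a single rigid stable object. The
alternating sum over polystable subobjects comes from Reineke's inversion
formula in the Hall algebra \cite[Lemma 3.4]{ReCount}. Binomial coefficients
of Euler characteristics, and the link between the functional equations and
compositional inversion, appear in \cite[Sections 4 and 5]{ReFE}. The point
added here is to apply the alternating sum to framed objects. They have only
scalar automorphisms, so the count can be made directly with Euler
characteristics, whatever families of stable objects lie on the wall.

Sections \ref{tv} and \ref{rec} fix the definitions and list the standard
facts we use. The double count is carried out, for an arbitrary quiver, in
Section \ref{count}. We specialize to complete bipartite quivers in Section
\ref{cbq} and prove both forms of the correspondence in Section \ref{corr}. As
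in \cite{RW}, the translation into Gromov--Witten invariants is then quoted
from \cite{GPS}. Section \ref{ex} illustrates the count in a non-coprime case.

\section{The tropical vertex and Gromov--Witten invariants}\label{tv}

Fix $l_1,l_2\geq1$. Let
$B=\Q[x^{\pm1},y^{\pm1}][[s_1,\dots,s_{l_1},t_1,\dots,t_{l_2}]]$, and let $\m$
be the ideal generated by all $s_\alpha$ and $t_\beta$. Let $(a,b)\in\N^2$ be
coprime, and let $f\in1+\m$ be a series such that $f-1$ involves $x$ and $y$
only through positive powers of $x^ay^b$. Then
\[
T_{(a,b),f}(x)=xf^{-b},\qquad T_{(a,b),f}(y)=yf^{a}
\]
defines a continuous automorphism of $B$ fixing all $s_\alpha,t_\beta$. The
series $f_{(a,b)}$ are defined by the factorization \cite{KS,GPS}
\begin{equation}\label{fact}
T_{(1,0),\prod_\alpha(1+s_\alpha x)}\circ T_{(0,1),\prod_\beta(1+t_\beta y)}
=\prod_{b/a\text{ decreasing}}T_{(a,b),f_{(a,b)}},
\end{equation}
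in which almost all factors are trivial modulo any given power of $\m$.

Such a factorization is unique. Indeed, let two of them agree modulo
$\m^\ell$, and let $h_{(a,b)}$ be the differences of their series. Comparing
the images of $x$ and $y$ gives
$\sum b\,h_{(a,b)}\equiv0\equiv\sum a\,h_{(a,b)}$ modulo $\m^{\ell+1}$. No
monomial occurs in two different $h_{(a,b)}$, so all of them lie in
$\m^{\ell+1}$.

Let $\bP_1\in\N^{l_1}$ and $\bP_2\in\N^{l_2}$ be ordered partitions of sizes
$|\bP_1|=ka$ and $|\bP_2|=kb$, where $k\geq1$. The Gromov--Witten invariant
$N_{(a,b)}[(\bP_1,\bP_2)]$ of \cite[Section 5.2]{GPS} is a virtual count of
rational curves in the weighted projective plane with weights $(a,b,1)$. The
curves have multiplicities $\bP_1$ and $\bP_2$ at fixed points of two toric
divisors, and contact order $k$ with the third. By \cite[Theorem 5.4]{GPS},
\begin{equation}\label{gps}
\log f_{(a,b)}=\sum_{k\geq1}\ \sum_{|\bP_1|=ka,\ |\bP_2|=kb}
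k\,N_{(a,b)}[(\bP_1,\bP_2)]\,s^{\bP_1}t^{\bP_2}(x^ay^b)^k.
\end{equation}
We use this formula only in Corollary \ref{gw}.

\section{Recollections on quiver moduli and Euler characteristics}\label{rec}

Let $Q$ be a finite quiver with vertex set $Q_0$. Representations are complex
and finite-dimensional. If $V$ and $W$ have dimension vectors $d$ and $e$,
then
\begin{equation}\label{euler}
\dim\Hom(V,W)-\dim\Ext^1(V,W)=\langle d,e\rangle
:=\sum_{i\in Q_0}d_ie_i-\sum_{i\to j}d_ie_j.
\end{equation}
Fix a linear form $\Theta:\mathbb{Z}Q_0\to\mathbb{Z}$. The slope of $d\neq0$
is $\Theta(d)/\dim d$, where $\dim d=\sum_id_i$. For $\mu\in\Q$ put
$\theta=\Theta-\mu\dim$, and let $\Lambda_\mu$ be the set of non-zero
dimension vectors of slope $\mu$. A representation $V\neq0$ with
$\theta(V)=0$ is semistable (resp.\ stable) if $\theta(U)\leq0$ (resp.\
$\theta(U)<0$) for all subrepresentations $0\neq U\subsetneq V$.

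Let $\cS$ be a set of representatives for the isomorphism classes of stable
representations of slope $\mu$. Direct sums of members of $\cS$ are
semistable, and Schur's lemma holds: $\End(S)=\C$, and $\Hom(S,S')=0$ for
distinct $S,S'\in\cS$. The members of $\cS$ of dimension vector $e$ are the
points of a variety $M^{\rm st}_e$, which is a geometric quotient \cite{Ki}.
We write $\chi(e)=\chi(M^{\rm st}_e)$.

For $n\in\N Q_0$, form $\widehat Q$ by adding a vertex $\infty$ and $n_i$
arrows $\infty\to i$ for every $i\in Q_0$. A representation $E$ of
$\widehat Q$ is \emph{unframed} if $E_\infty=0$, and \emph{framed} if
$\dim E_\infty=1$. Thus an unframed representation is a representation of $Q$,
and a framed one amounts to a representation $V$ of $Q$ with $n_i$ vectors in
each $V_i$. By the dimension vector of $E$ we mean that of $V$.

\begin{definition}
A framed representation is \emph{$\mu^+$-stable} if its non-zero unframed
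subrepresentations have slope $\leq\mu$ and its non-zero unframed quotients
have slope $>\mu$. It is \emph{$\mu^-$-stable} if these slopes are $<\mu$ and
$\geq\mu$, respectively. Let $M_d^\pm$ be the set of isomorphism classes of
$\mu^\pm$-stable representations of dimension vector $d\in\N Q_0$.
\end{definition}

Here $d$ may have any slope, and $M_0^\pm$ is a point. For $d\in\Lambda_\mu$,
the set $M^-_d$ is empty, because $V$ is an unframed subrepresentation of
slope $\mu$. For such $d$, the conditions defining $M_d^+$ say that $V$ is
semistable and that $\theta(U)<0$ for every proper subrepresentation
$U\subset V$ containing the framing vectors. This is the definition of the
\emph{smooth model} $M^\Theta_{d,n}(Q)$ of \cite{ER}, again a geometric
quotient. So
\begin{equation}\label{onwall}
M_d^+=M^\Theta_{d,n}(Q),\qquad M_d^-=\emptyset\qquad
\text{for }d\in\Lambda_\mu.
\end{equation}

We use the ordinary calculus of Euler characteristics on sets of isomorphism
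classes. Let $X$ be the set of orbits of a linear algebraic group in an
invariant constructible subset of a complex variety. By Rosenlicht's theorem,
$X$ is a finite disjoint union of geometric quotients. The sum $\chi(X)$ of
their Euler characteristics is independent of the decomposition. For a
constructible function $\psi$ put $\int_X\psi=\sum_c c\,\chi(\psi^{-1}(c))$.
If a map $\pi:X\to Y$ of such sets has constructible graph, then Fubini's
formula
\begin{equation}\label{fubini}
\int_X\psi=\int_{y\in Y}\int_{\pi^{-1}(y)}\psi
\end{equation}
holds, the inner integral being constructible in $y$; see
\cite[Section 4.3, Theorem 4.9]{Jo}. For fixed dimension vectors, all sets,
maps and functions below are defined by polynomial conditions on matrices and
subspaces together with quantifiers over such data. They are therefore
constructible by Chevalley's theorem.

\section{Wall-crossing and functional equations}\label{count}

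Fix $Q$, $\Theta$, $n$ and $\mu$. We work in $\Q[[z_i:i\in Q_0]]$, and write
$z^d=\prod_iz_i^{d_i}$ and $n\cdot e=\sum_in_ie_i$. Sums over $d$ run through
$\N Q_0$, and products over $e$ run through $\Lambda_\mu$.

\begin{theorem}\label{sieve}
We have
\[
\sum_d\chi(M_d^+)\,z^d\prod_e(1-z^e)^{\chi(e)(n\cdot e-\langle d,e\rangle)}
=\sum_d\chi(M_d^-)\,z^d\prod_e(1-z^e)^{-\chi(e)\langle e,d\rangle},
\]
both sides being equal to $\sum_d\chi(M_d^+\cap M_d^-)\,z^d$.
\end{theorem}

\begin{lemma}\label{basic}
Let $E$ be a representation of $\widehat Q$.
\begin{enumerate}
\item[(a)] If $\theta\leq0$ on the unframed subrepresentations of $E$, then
$\theta<0$ on the non-zero ones if and only if $\Hom(S,E)=0$ for all
$S\in\cS$.
\item[(b)] If $\theta\geq0$ on the unframed quotients of $E$, then $\theta>0$
on the non-zero ones if and only if $\Hom(E,S)=0$ for all $S\in\cS$.
\item[(c)] If $E$ is framed and $\mu^+$-stable, then $\End(E)=\C$.
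\end{enumerate}
\end{lemma}

\begin{proof}
The image of a non-zero map $S\to E$ has $\theta\geq0$. Conversely, a minimal
non-zero unframed subrepresentation with $\theta=0$ is stable. This proves
(a), and (b) is dual. For (c), subtract a scalar to make a given endomorphism
vanish at $\infty$. Its image is then an unframed subrepresentation as well as
an unframed quotient, and hence is zero.
\end{proof}

Let $S_1,\dots,S_r\in\cS$, repetitions being allowed, and let
$D=\bigoplus_iS_i$. Given vector spaces $H(S)$ for $S\in\cS$, call a tuple in
$\prod_iH(S_i)$ or in $\prod_i\PP H(S_i)$ \emph{independent} if, for every
$S$, its entries at the positions $i$ with $S_i=S$ are linearly independent.

\begin{lemma}\label{ext}
Let $E$ and $E'$ be framed representations.
\begin{enumerate}
\item[(a)] If $E$ is $\mu^+$-stable, a map $D\to E$ is injective if and only
if its components $\varphi_i\in\Hom(S_i,E)$ are independent.
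\item[(b)] Let $0\to D\to E\to E'\to0$ be an extension whose class has
components $\xi_i\in\Ext^1(E',S_i)$. Then $E$ is $\mu^+$-stable if and only if
$E'$ is $\mu^+$-stable and the $\xi_i$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K$ be the kernel. By Schur's lemma, independence means that
$\Hom(S,D)\to\Hom(S,E)$ is injective for all $S\in\cS$, that is,
$\Hom(S,K)=0$. If this holds and $K\neq0$, then $\theta(K)<0$ by Lemma
\ref{basic}(a). The image $D/K\subset E$ then has $\theta>0$, which is
impossible. The converse is clear.

(b) An unframed subrepresentation of $E'$ has the same value of $\theta$ as
its preimage in $E$, and quotients of $E'$ are quotients of $E$. So if $E$ is
$\mu^+$-stable, then so is $E'$.

Assume now that $E'$ is $\mu^+$-stable. Every unframed subrepresentation of
$E$ is an extension of one of $E'$ by one of $D$, and so has $\theta\leq0$. In
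the same way every unframed quotient of $E$ has $\theta\geq0$. By Lemma
\ref{basic}(b), $E$ is $\mu^+$-stable if and only if $\Hom(E,S)=0$ for all
$S\in\cS$. In the exact sequence
\[
0=\Hom(E',S)\to\Hom(E,S)\to\Hom(D,S)\to\Ext^1(E',S),
\]
the projections $D\to S_i$ with $S_i=S$ form a basis of $\Hom(D,S)$, and they
are sent to the corresponding $\xi_i$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sieve}]
Fix $d$ and a finitely supported family $m=(m_e)_{e\in\Lambda_\mu}$ in $\N$.
Choose a list $e_1,\dots,e_r$ containing each $e$ exactly $m_e$ times, and put
$c=d+\sum_ie_i$ and $Y=\prod_iM^{\rm st}_{e_i}$. Let $X$ be the set of
isomorphism classes of tuples $(E,U_1,\dots,U_r)$, where $E$ is $\mu^+$-stable
of dimension vector $c$, each $U_i\subset E$ is an unframed stable
subrepresentation of dimension vector $e_i$, and the sum of the $U_i$ is
direct. Recording the isomorphism classes of the $U_i$ together with that of
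$E$, or of $E'=E/\bigoplus_iU_i$, gives by Lemma \ref{ext}(b) two maps
\[
M_c^+\times Y\xleftarrow{\ \pi\ }X\xrightarrow{\ \pi'\ }M_d^+\times Y.
\]

\emph{The fibres.} By Lemma \ref{ext}(a), the fibre of $\pi$ over
$(E,S_1,\dots,S_r)$ is the set of independent tuples in $\prod_i\Hom(S_i,E)$
modulo $\Aut(E)\times\prod_i\Aut(S_i)$. By Lemma \ref{ext}(b), the fibre of
$\pi'$ over $(E',S_1,\dots,S_r)$ is the set of independent tuples in
$\prod_i\Ext^1(E',S_i)$ modulo $\Aut(E')\times\prod_i\Aut(S_i)$. All these
automorphisms are scalars. So in both cases the fibre is the set of
independent tuples in $\prod_i\PP H(S_i)$, where
\[
H(S)=\Hom(S,E)\quad\text{for }\pi,\qquad
H(S)=\Ext^1(E',S)\quad\text{for }\pi'.
\]
Choose the entries of such a tuple in order. The $i$-th has to avoid the span
of the earlier entries with $S_j=S_i$. Since $\chi(\PP H)=\dim H$, the fibre
has Euler characteristic
\[
\prod_{i=1}^r\bigl(\dim H(S_i)-\#\{j<i:S_j=S_i\}\bigr).
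\]

\emph{Integration over $Y$.} Put
$\gamma_e=\int_{S\in M^{\rm st}_e}\dim H(S)$. Only the last factor of the
product involves $S_r$. Its integral over $S_r$ is
$\gamma_{e_r}-\#\{j<r:e_j=e_r\}$, whatever $S_1,\dots,S_{r-1}$ are. Continuing
with $S_{r-1},\dots,S_1$, we find that the integral over $Y$ equals
\[
\prod_e\gamma_e(\gamma_e-1)\cdots(\gamma_e-m_e+1)
=\prod_em_e!\binom{\gamma_e}{m_e}.
\]
In the case of $\pi$, Lemma \ref{ext}(a) shows that $\Hom(S,E)\neq0$ for only
finitely many $S$. Thus $\gamma_e$ is the non-negative integer
$h_e(E)=\sum_{S\in M_e^{\rm st}}\dim\Hom(S,E)$, and the same lemma gives
$\sum_eh_e(E)\,e\leq c$. In the case of $\pi'$ we have $\Hom(E',S)=0$, so
\eqref{euler} for $\widehat Q$ gives
$\dim\Ext^1(E',S)=n\cdot e-\langle d,e\rangle$ for all $S\in M_e^{\rm st}$.
Computing $\chi(X)/\prod_em_e!$ by \eqref{fubini} in these two ways, we obtain
\begin{equation}\label{double}
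\int_{E\in M_c^+}\prod_e\binom{h_e(E)}{m_e}
=\chi(M_d^+)\prod_e\binom{\chi(e)(n\cdot e-\langle d,e\rangle)}{m_e}.
\end{equation}

\emph{Inclusion--exclusion.} Multiply \eqref{double} by
$(-1)^rz^c=z^d\prod_e(-z^e)^{m_e}$ and sum over all $d$ and $m$. By the
binomial theorem, the right-hand sides add up to the first series of the
theorem. On the left, for given $c$ and $E\in M_c^+$, every $m$ with
$m_e\leq h_e(E)$ for all $e$ occurs, because $\sum_eh_e(E)\,e\leq c$. The
integrands therefore add up to $\prod_e(1-1)^{h_e(E)}$. This is $1$ if
$\Hom(S,E)=0$ for all $S\in\cS$, and $0$ otherwise. By Lemma \ref{basic}(a) it
is the characteristic function of $M_c^+\cap M_c^-$. Hence the first series
equals $\sum_c\chi(M_c^+\cap M_c^-)z^c$.

For the second series, pass to dual vector spaces and replace $\theta$ by
$-\theta$. This exchanges subrepresentations with quotients and
$\mu^+$-stability with $\mu^-$-stability, and it preserves stability of
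unframed representations. The direction of the arrows at $\infty$ entered the
argument only through the dimension of $\Ext^1(E',S)$. That space is now
replaced by $\Ext^1(S,E')$ with $E'\in M_d^-$. Since $\Hom(S,E')=0$, its
dimension is $-\langle e,d\rangle$ by \eqref{euler}, as required.
\end{proof}

We remove the factors $1-z^e$ by a change of variables. Define series
$R^d\in1+z^d\,\Q[[z]]$ for $d\in\Lambda_\mu$ by the functional equations
\begin{equation}\label{fe}
R^d=\Bigl(1-z^d\prod_e(R^e)^{-\chi(e)\langle d,e\rangle}\Bigr)^{-1}.
\end{equation}
They have a unique solution, since they express the terms of each total degree
through terms of lower degree. Put $Z^\pm_\mu=\sum_d\chi(M_d^\pm)z^d$.

\begin{corollary}\label{wall}
We have
\[
Z_\mu^+=\prod_e(R^e)^{\chi(e)\,n\cdot e}\cdot
\sum_d\chi(M_d^-)\,z^d
\prod_e(R^e)^{\chi(e)(\langle e,d\rangle-\langle d,e\rangle)}.
\]
\end{corollary}

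\begin{proof}
The substitution $z^d\mapsto z^d\prod_e(R^e)^{-\chi(e)\langle d,e\rangle}$ for
$d\in\N Q_0$ is a continuous ring endomorphism, since the exponents are linear
in $d$. By \eqref{fe} it sends $1-z^e$ to $(R^e)^{-1}$ for $e\in\Lambda_\mu$.
So it sends the left-hand side of Theorem \ref{sieve} to
$Z_\mu^+\prod_e(R^e)^{-\chi(e)\,n\cdot e}$, and the right-hand side to the sum
displayed above.
\end{proof}

\section{Complete bipartite quivers}\label{cbq}

From now on $Q=K(l_1,l_2)$ has sinks $i_1,\dots,i_{l_1}$, sources
$j_1,\dots,j_{l_2}$, and one arrow from every source to every sink. A
dimension vector is a pair $d=(\bP_1,\bP_2)$, where $\bP_1$ lists the
dimensions at the sinks. We set $z_{i_\alpha}=s_\alpha x$ and
$z_{j_\beta}=t_\beta y$, so that
$z^d=s^{\bP_1}t^{\bP_2}x^{|\bP_1|}y^{|\bP_2|}\in B$.

The stability is $\Theta(d)=|\bP_2|$. The slopes are the numbers
$\mu=b/(a+b)\in[0,1]$ for coprime $(a,b)\in\N^2$, and they increase with
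$b/a$. The set $\Lambda_\mu$ consists of the pairs $e$ of partitions of sizes
$k_ea$ and $k_eb$ for some integer $k_e\geq1$.

There are two framings: $n^{\rm b}$ is $1$ at the sources and $0$ at the
sinks, while $n^{\rm f}$ is $0$ at the sources and $1$ at the sinks. For
$e\in\Lambda_\mu$ and any $d=(\bP_1,\bP_2)$, the definitions give
\begin{equation}\label{forms}
n^{\rm b}\cdot e=k_eb,\qquad n^{\rm f}\cdot e=k_ea,\qquad
\langle e,d\rangle-\langle d,e\rangle=k_e\,(a|\bP_2|-b|\bP_1|).
\end{equation}
The generating series of the two kinds of smooth models are
\[
F^{\rm b}_{(a,b)}
=1+\sum_{d\in\Lambda_\mu}\chi\bigl(M^\Theta_{d,n^{\rm b}}(Q)\bigr)z^d,\qquad
F^{\rm f}_{(a,b)}
=1+\sum_{d\in\Lambda_\mu}\chi\bigl(M^\Theta_{d,n^{\rm f}}(Q)\bigr)z^d.
\]

\begin{lemma}\label{ends}
For both framings $Z_0^-=1$. Moreover,
\[
Z_1^+=\prod_\alpha(1+s_\alpha x)\ \text{ for }n^{\rm f},\qquad
Z_1^+=\prod_\beta\Bigl(1+t_\beta y\prod_\alpha(1+s_\alpha x)\Bigr)
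\ \text{ for }n^{\rm b}.
\]
\end{lemma}

\begin{proof}
All slopes lie in $[0,1]$. So a $0^-$-stable representation has no non-zero
unframed subrepresentation, which means $d=0$. Likewise, $E$ is $1^+$-stable
if and only if it has no non-zero unframed quotient, that is, if it is
generated by $E_\infty=\C$. For $n^{\rm f}$, the sources then carry $0$ and
each sink carries a quotient of $\C$. For $n^{\rm b}$, each source carries a
quotient of $\C$; if $L$ is the set of $\beta$ for which this quotient is
non-zero, each sink carries an arbitrary quotient of $\C^L$. The Grassmannian
of $p$-dimensional quotients of $\C^L$ has Euler characteristic
$\binom{|L|}{p}$. Thus $L$ contributes
$\prod_{\beta\in L}(t_\beta y)\prod_\alpha(1+s_\alpha x)^{|L|}$, and we sum
over $L$.
\end{proof}

\section{Refined GW/Kronecker correspondence}\label{corr}

The two parts of the following theorem are \cite[Theorem 6.1]{RW} and
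\cite[Theorem 7.1]{RW}.

\begin{theorem}\label{main}
Let $(a,b)\in\N^2$ be coprime and $\mu=b/(a+b)$. Then
\begin{enumerate}
\item[(i)] $F^{\rm b}_{(a,b)}=(f_{(a,b)})^b$ and
$F^{\rm f}_{(a,b)}=(f_{(a,b)})^a$;
\item[(ii)] $f_{(a,b)}=\prod_{e\in\Lambda_\mu}(R^e)^{k_e\chi(e)}$, where the
series $R^e$ are the solution of \eqref{fe}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g_\mu$ be the product in (ii), and put $T_\mu=T_{(a,b),g_\mu}$. Let
$(n,u,w)$ be either $(n^{\rm b},x^{-1},b)$ or $(n^{\rm f},y,a)$. Then
$T_\mu(u)=ug_\mu^w$ and $T_\mu(z^d)=z^dg_\mu^{a|\bP_2|-b|\bP_1|}$. By
\eqref{forms}, Corollary \ref{wall} reads
\begin{equation}\label{step}
Z_\mu^+=g_\mu^w\,T_\mu(Z_\mu^-),\qquad\text{that is,}\qquad
uZ_\mu^+=T_\mu(uZ_\mu^-).
\end{equation}
All monomials $z^d$ in $g_\mu$ satisfy $\theta(d)=0$. Keeping only such
monomials in the first equation and using \eqref{onwall}, we get
$F^{\rm b}_{(a,b)}=g_\mu^b$ and $F^{\rm f}_{(a,b)}=g_\mu^a$. It remains to
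show that $g_\mu=f_{(a,b)}$.

Fix $\ell\geq1$ and compute modulo $\m^{\ell+1}$. Let
$0=\mu_0<\dots<\mu_p=1$ be the slopes of the dimension vectors of total
dimension at most $\ell$. For every other slope, $T_\mu$ is trivial. No
subquotient of a representation of $Q$ of dimension at most $\ell$ has slope
strictly between $\mu_{i-1}$ and $\mu_i$. Hence $\mu_{i-1}^+$-stability and
$\mu_i^-$-stability agree in these dimensions, and
$Z^+_{\mu_{i-1}}\equiv Z^-_{\mu_i}$. Starting from $Z_0^-=1$ and applying
\eqref{step} repeatedly, we obtain
\[
T_{\mu_p}\circ\dots\circ T_{\mu_0}(u)\equiv uZ_1^+.
\]
Since $\ell$ is arbitrary, Lemma \ref{ends} shows that the product of all
$T_\mu$ in decreasing order acts by
\[
x^{-1}\mapsto
x^{-1}\prod_\beta\Bigl(1+t_\beta y\prod_\alpha(1+s_\alpha x)\Bigr),\qquad
y\mapsto y\prod_\alpha(1+s_\alpha x).
\]
This is the automorphism on the left of \eqref{fact}. Uniqueness of the
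factorization gives $g_\mu=f_{(a,b)}$.
\end{proof}

We also recover \cite[Corollaries 6.2 and 9.1]{RW}.

\begin{corollary}\label{gw}
For coprime $a,b\geq1$ and $\mu=b/(a+b)$, we have
\[
\exp\Bigl(\sum_{d\in\Lambda_\mu}k_d\,N_{(a,b)}[d]\,z^d\Bigr)
=(F^{\rm b}_{(a,b)})^{1/b}=(F^{\rm f}_{(a,b)})^{1/a}
=\prod_{e\in\Lambda_\mu}(R^e)^{k_e\chi(e)}.
\]
The Gromov--Witten invariants, the Euler characteristics of either kind of
smooth model, and the numbers $\chi(d)$ determine each other. If $k_d=1$, then
\[
N_{(a,b)}[d]=\tfrac1b\,\chi\bigl(M^\Theta_{d,n^{\rm b}}(Q)\bigr)
=\tfrac1a\,\chi\bigl(M^\Theta_{d,n^{\rm f}}(Q)\bigr)=\chi(d).
\]
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with \eqref{gps}. By \eqref{fe}, the coefficient of
$z^d$ in the last product is $k_d\chi(d)$ plus a polynomial in the $\chi(e)$
with $k_e<k_d$. So the $\chi(d)$ can be recovered by induction on $k_d$. The
final formula compares the terms of first order in $x^ay^b$.
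\end{proof}

\section{An example}\label{ex}

Take $Q=K(1,4)$, $(a,b)=(1,2)$, $n=n^{\rm f}$ and $\delta=(2,1+1+1+1)$. The
cross-ratio identifies $M_\delta^{\rm st}$ with
$\PP^1\setminus\{0,1,\infty\}$, so $\chi(\delta)=-1$, and $n\cdot\delta=2$.
There are six vectors $e<\delta$ in $\Lambda_\mu$, the rearrangements of
$(1,1+1+0+0)$. They form three pairs $\{e,\delta-e\}$ and satisfy
$\chi(e)=\chi(M_e^+)=n\cdot e=1$ and $\langle e,\delta-e\rangle=-1$.

Since $M_\delta^-$ is empty, the coefficient of $z^\delta$ on the left of
Theorem \ref{sieve} vanishes. The summand $d=0$ contributes $3$ from the three
pairs and $2$ from $(1-z^\delta)^{-2}$. Each of the six summands $d=e$
contributes $-2$, from $z^e(1-z^{\delta-e})^2$. Therefore
$\chi(M_\delta^+)=12-5=7$. This agrees with the geometry: $M_\delta^+$ is the
moduli space of five ordered points on $\PP^1$ of which no three coincide,
which is the del Pezzo surface of degree five.

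\end{document}
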